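\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M_2^{\mathrm{disk}}}
\newcommand{\ii}{\mathbf i}
\newcommand{\wt}{\widetilde}
\newcommand{\HPT}{H_{\mathrm{PT}}}
\newcommand{\MPT}{M_{\mathrm{PT}}}
\newcommand{\GH}{G_{\mathrm{Hos}}}
\newcommand{\RF}{R_{\mathrm{FZZ}}}
\newcommand{\hQ}{\tfrac Q2}
\newcommand{\hb}{\tfrac b2}

\begin{document}

\title[Boundary Liouville structure constants]
{The structure constants of boundary Liouville CFT from a single degenerate insertion}
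\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ang, Remy, Sun and Zhu that the
boundary three-point constant of Liouville conformal field theory is given by
the Ponsot--Teschner formula, for all $\gamma\in(0,2)$ and all weights obeying
the Seiberg bounds. Of the two BPZ equations in their proof we use only the one
for the weight $-\gamma/2$. We read its consequences as difference equations in
a boundary cosmological constant, and obtain uniqueness from positivity and
Liouville's theorem. The reflection coefficient plays no role. The same
uniqueness lemma gives Hosomichi's bulk-boundary formula, and the
Fateev--Zamolodchikov--Zamolodchikov formula for the reflection coefficient
becomes a corollary.
\end{abstract}
\maketitle

\section{Introduction}

Liouville conformal field theory (LCFT) originates in Polyakov's work on random
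surfaces \cite{Pol}. It was constructed from the Gaussian free field in
\cite{DKRV} on the sphere and in \cite{HRV} on the disk. Its correlation
functions are assembled from a few \emph{structure constants}. On the sphere
there is one, computed by Kupiainen, Rhodes and Vargas \cite{KRV}. A boundary
brings in a three-point constant $H$, a bulk-boundary constant $G$ and a
reflection coefficient $R$. Formulas for these were predicted by Ponsot and
Teschner \cite{PT}, Hosomichi \cite{Hos}, and Fateev, Zamolodchikov and
Zamolodchikov \cite{FZZ}.

Remy and Zhu \cite{RZ} solved the theory without bulk potential. The full
predictions were proved by Ang, Remy, Sun and Zhu \cite{ARSZ}, and they enter
the boundary bootstrap of \cite{GRW}. The proof in \cite{ARSZ} starts from two
Belavin--Polyakov--Zamolodchikov (BPZ) equations due to Ang \cite{Ang}, for
insertions of weights $-\gamma/2$ and $-2/\gamma$. As in \cite{KRV}, it
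concludes by producing two incommensurable periods. Most of the work goes into
the second period, which is reached through the reflection coefficient. Other
approaches to the BPZ equations have since appeared \cite{BW,Cer}, but we know
of no other rigorous passage from these equations to the structure constants.

In this paper we show that the second period is unnecessary.

\subsection{Main results}\label{ss:main}
Fix $\gamma\in(0,2)$ and put
\[
b=\frac\gamma2,\qquad Q=b+\frac1b,\qquad \kappa=(\sin\pi b^2)^{-1/2},\qquad
\Theta=\frac{\pi\kappa\, b^{1-b^2}}{\Gamma(1-b^2)},\qquad
\Delta_\beta=\frac\beta2\Big(Q-\frac\beta2\Big).
\]
The bulk cosmological constant is $1$. Boundary cosmological constants are
written as
\[
\mu(x)=\kappa\cos(2\pi bx),\qquad |\Re x|<\tfrac1{4b},
\]
which covers the half-plane $\Re\mu>0$. The parameter of \cite{ARSZ} is
$\sigma=\frac Q2+x$.

Let $h$ be the Gaussian free field on the upper half-plane $\bbH$ with
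covariance
\[
G_\bbH(z,w)=-\log\big(|z-w||z-\bar w|\big)+2\log|z|_++2\log|w|_+,
\qquad |z|_+=\max(|z|,1),
\]
and set $G_\bbH(z,\infty)=2\log|z|_+$. A boundary insertion of weight $\beta$
has charge $\beta/2$, and a bulk insertion of weight $\alpha$ has charge
$\alpha$. Given insertions at points $p_j$ with charges $\chi_j$, let
\[
\phi=h-2Q\log|\cdot|_++\sum_j\chi_jG_\bbH(\cdot,p_j),\qquad s=\sum_j\chi_j-Q .
\]
The \emph{Seiberg bounds} say that $s>0$ and that all weights are less than
$Q$. The Gaussian multiplicative chaos (GMC) measures of $\phi$ are
$\cA=\lim\epsilon^{2b^2}e^{2b\phi_\epsilon}d^2z$ on $\bbH$ and
$\cL=\lim\epsilon^{b^2}e^{b\phi_\epsilon}dz$ on $\R$. For a step function $m$
on $\R$ with $\Re m>0$, the \emph{reduced correlation function} is
\begin{equation}\label{eq:corr}
\E\,\Psi_s\Big(\cA(\bbH),\int m\,d\cL\Big),\qquad
\Psi_s(A,L)=\int_\R e^{sc}\exp\big(-e^{2bc}A-e^{bc}L\big)\,dc .
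\end{equation}
The constant $H$ is \eqref{eq:corr} for weights $\beta_1,\beta_2,\beta_3$ at
$0,1,\infty$, with $m=\mu(x_1),\mu(x_2),\mu(x_3)$ on $(-\infty,0)$, $(0,1)$,
$(1,\infty)$. The constant $G$ is $2^{-\alpha^2/2}$ times \eqref{eq:corr} for
weights $\alpha$ at $\ii$ and $\beta$ at $0$, with $m=\mu(x)$. These are the
definitions of \cite[Section 2.2]{ARSZ}.

Let $\Gamma_b$ be the double gamma function and
$S(z)=\Gamma_b(z)/\Gamma_b(Q-z)$. A sign $\pm$ inside a function always stands
for the product over both choices, so that $f(u\pm v)=f(u+v)f(u-v)$. With
$a_j=\frac12(Q-\beta_j)$, and hence $s=\frac Q2-a_1-a_2-a_3$, define
\begin{align*}
T(u)&=S(\hQ\pm a_3-x_1+u)\,S(\pm x_3-u),\\
\Phi_{a_1,a_2}(x)&=S(\hQ+a_1-x_1\pm x)\int_{\mathcal C}
 S(\hQ+a_2+u\pm x)\,S(\pm a_1-a_2+x_1-u)\,T(u)\,\frac{du}{\ii},\\
\HPT&=2\pi\,\Theta^{-s/b}\,
 \frac{\Gamma_b(\hQ+a_2\pm a_1\pm a_3)}{\Gamma_b(Q)\prod_{j}\Gamma_b(2a_j)}\,
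 S(\hQ+a_3+x_1\pm x_3)\,\Phi_{a_1,a_2}(x_2).
\end{align*}
The contour runs upwards. It has the poles of the factors $S(\cdots+u)$ on its
left and those of the factors $S(\cdots-u)$ on its right. This defines a
meromorphic function on $\C^6$. The substitution $u=r+x_3$ and the identity
$S(z)S(Q-z)=1$ turn it into the formula printed in \cite{ARSZ}.

\begin{theorem}\label{thm:H}
For $\gamma\in(0,2)$, $\beta_j<Q$, $\sum_j\beta_j>2Q$ and
$|\Re x_j|<\frac1{4b}$, we have $H=\HPT$.
\end{theorem}

Next, with $s=\alpha+\frac\beta2-Q$, define
\begin{align*}
J_s(x)&=\int_{\ii\R}e^{-4\pi\ii xu}\,\omega_s(u)\,\frac{du}{\ii},\qquad
\omega_s(u)=S(\tfrac s2\pm u)\,S(\tfrac s2+Q-\alpha\pm u),\\
\GH&=2\pi\,2^{\Delta_\beta-2\Delta_\alpha}\,\Theta^{-s/b}\,
\frac{\Gamma_b(Q-s)\Gamma_b(\alpha-\frac\beta2)\Gamma_b(Q-\frac\beta2)^3}
{\Gamma_b(Q-\alpha)\Gamma_b(Q-\beta)\Gamma_b(\alpha)\Gamma_b(Q)\Gamma_b(\frac\beta2)}
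\,J_s(x).
\end{align*}

\begin{theorem}\label{thm:G}
For $\gamma\in(0,2)$, $\alpha,\beta<Q$, $\alpha+\frac\beta2>Q$ and
$|\Re x|<\frac1{4b}$, we have $G=\GH$.
\end{theorem}

Finally let $\beta\in(\frac2\gamma,Q)$ and $a=\frac12(Q-\beta)$. The
two-pointed quantum disk $\cM(\beta)$ of \cite{DMS,AHS} is a field on
$\R\times(0,\pi)$ with three independent summands. The first is the lateral
part of a free field. The second is $Y_{\Re z}$, where $(Y_t)_{t\ge0}$ and
$(Y_{-t})_{t\ge0}$ are independent Brownian motions of variance $2$ and drift
$-2a$, conditioned to stay negative. The third is a constant $c$ with law
$be^{-2ac}dc$. Writing $A,L_1,L_2$ for its area and side lengths, set
\begin{align*}
R(x_1,x_2)&=\frac{2a}{b}\int\big(e^{-A-\mu(x_1)L_1-\mu(x_2)L_2}-1\big)\,d\cM(\beta),\\
\RF(x_1,x_2)&=\Theta^{2a/b}\,\frac{\Gamma_b(-2a)}{\Gamma_b(2a)}\,S(\hQ+a\pm x_1\pm x_2).
\end{align*}
The integral converges. Indeed, integrating out $c$ bounds it by a moment of
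order $2a/b<1$ of $A^{1/2}+L_1+L_2$ at $c=0$, and cutting the strip into unit
rectangles shows that this variable has finite mean.

\begin{theorem}\label{thm:R}
For $\gamma\in(0,2)$, $\beta\in(\frac2\gamma,Q)$ and $|\Re x_j|<\frac1{4b}$, we
have $R=\RF$.
\end{theorem}

These three statements contain Theorems 1.1--1.3 of \cite{ARSZ}.

\subsection{Overview of the proof}
Theorem~\ref{thm:H} is proved in four steps.
\begin{itemize}
\item[Step 1] The BPZ equation for the weight $-b$ gives shift equations. We
freeze the weights and view these as a system in $x=x_2$ on the strip
$|\Re x|\le b/4$, where $H$ is a bounded Laplace transform. The function $\HPT$
solves the same system.
\item[Step 2] The determinant of the two solutions, times an explicit factor,
extends to a periodic entire function that decays. It therefore vanishes, and
$\HPT/H$ is periodic.
\item[Step 3] For small $s$, positivity shows that $H$ has no zero in the
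strip. Liouville's theorem then makes $\HPT/H$ independent of $x$. Small $s$ is
enough, by analyticity in the weights.
\item[Step 4] As $x\to\ii\infty$, the leading coefficient of $H$ is a negative
moment of $\cL(0,1)$. The same shift equations and log-convexity determine it.
\end{itemize}

Besides standard facts on GMC, conformal covariance and special functions,
Theorem~\ref{thm:H} has one outside input. This is the case $-\gamma/2$ of
Ang's BPZ equation, whose proof in \cite{Ang} uses the mating of trees.
Theorems~\ref{thm:G} and~\ref{thm:R} each need one more: a GMC moment on the
circle from \cite{RZ}, and the description of a quantum disk with a third
marked point from \cite{AHS}. All three are also inputs to \cite{ARSZ}. We use
no result proved in \cite{ARSZ}, and we dispense with the following parts of
its argument:
\begin{itemize}
\item[(1)] the BPZ equation for $-2/\gamma$, the operator product expansion
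with reflection, the reflection principle, and the limit of $H$ that produces
$R$;
\item[(2)] the continuation of $H$ beyond the Seiberg bounds, the analyticity
of $R$ in $\beta$, its shift equations, and its evaluation at $\beta=\gamma$ by
the mating of trees;
\item[(3)] for $G$, the conformal welding of SLE bubbles and the bulk one-point
formula.
\end{itemize}

Several ideas are borrowed. Step 1 is Teschner's method \cite{Tes}, in the
boundary form of \cite{FZZ,RZ,ARSZ}. In particular
Proposition~\ref{prop:shiftH} and Lemma~\ref{lem:Phi}(i) are versions of
statements in \cite{ARSZ}, which we prove again. That shift equations are
difference equations in a boundary parameter was stressed by Kostov, Ponsot and
Serban \cite{KPS}. Lemma~\ref{lem:analytic} follows \cite{KRV}. The gluing in
Step 2 is in the spirit of the method of invariants for reflected Brownian
motion \cite{BEFHR}. Step 4 is the Bohr--Mollerup argument, and the moment it
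computes was first established in \cite{RZint}, from both BPZ equations. Remy's
proof of the Fyodorov--Bouchaud formula \cite{Rem} is an earlier case in which
one shift equation and positivity suffice. Our contribution is the uniqueness
argument of Steps 2--4.

\subsection{Outline of the paper}
Section~\ref{s:prelim} treats analyticity, asymptotics and zeros of the
correlation functions. Section~\ref{s:shift} derives the shift equations, and
Section~\ref{s:proof} proves the three theorems. The computations with special
functions are in Appendix~\ref{a:special}, and the operator product expansion
is proved in Appendix~\ref{a:ope}.

\section{Analytic properties of $H$ and $G$}\label{s:prelim}

The \emph{full} correlation function is \eqref{eq:corr} multiplied by
\begin{equation}\label{eq:pref}
\prod_{p_j\ne\infty}|p_j|_+^{-2\chi_j(Q-\chi_j)}
\prod_{p_j\in\bbH}(2\Im p_j)^{-\chi_j^2/2}
\prod_{j<k}e^{\chi_j\chi_kG_\bbH(p_j,p_k)} .
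\end{equation}
It is M\"obius covariant, with dimension $\Delta_\beta$ at a boundary point and
$2\Delta_\alpha$ at a bulk point \cite[Theorem 3.5]{HRV}. It is also invariant
under $z\mapsto-\bar z$. Hence $H$ is unchanged when the three points are
permuted together with the arcs between them. Under $z\mapsto-1/z$, which
preserves $G_\bbH$, the reduced function itself is invariant. We will often use
\begin{equation}\label{eq:Psi}
\Psi_s(\rho^2A,\rho L)=\rho^{-s/b}\Psi_s(A,L),\qquad
\Psi_s(0,L)=\tfrac1b\Gamma(\tfrac sb)L^{-s/b},\qquad
\partial_L\Psi_s=-\Psi_{s+b}.
\end{equation}

\subsection{Dependence on the weights and on $\gamma$}
In this section the marked points lie in $\{0,1,\infty,\ii\}$ and their weights
are less than $Q$. We put $\ell=\cL([\frac14,\frac12])$. Recall that the GMC
length of an interval away from the marked points has finite moments of all
orders in $(-\infty,b^{-2})$; see \cite{RV}. Let $B_r(p)$ be the
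$r$-neighborhood of $p$ in $\overline\bbH$, with $B_r(\infty)=\{|z|>1/r\}$ and
$B_r=B_r(0)$. Write $Z(D)=\cA(D)^{1/2}+\cL(D)$.

\begin{lemma}\label{lem:ball}
Let $p$ be a marked point of weight $\beta$. If $0<q<\min(2,b^{-2})$ and
$0<\xi<qb(Q-\beta-qb)$, then $\E Z(B_r(p))^q\le Cr^\xi$ for $r\le\frac12$.
\end{lemma}

\begin{proof}
Let $p=0$. On $B_{1/2}$ we may replace $\phi$ by $h-\beta\log|\cdot|$. On $B_1$
the field $h(r\,\cdot)$ has the law of $h+N_r$, where $N_r$ is an independent
centered Gaussian of variance $2\log\frac1r$. Thus for $D\subset B_1$,
\begin{equation}\label{eq:scaling}
Z(rD)\overset{d}{=}r^{b(Q-\beta)}e^{bN_r}Z(D),\qquad
\E Z(rD)^q=r^{qb(Q-\beta-qb)}\,\E Z(D)^q .
\end{equation}
Since $Z$ is subadditive, summing over dyadic half-annuli reduces the claim to
$\E Z(B_{1/2})^q<\infty$ for $\beta=0$. We may assume $q>1$, and only the area
needs attention. Cover $B_{1/2}\cap\bbH$ by Whitney squares of $\bbH$. There
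are $O(1/r)$ squares of side $r$. Each satisfies
$\E\cA^{q/2}\le Cr^{qb(Q-qb)}$, by translation, scaling and Jensen's
inequality. As $q/2<1$, the total is at most
$C\sum_r r^{(q-1)(1-qb^2)}<\infty$.

The points $\infty$ and $1$ are brought to $0$ by inversion and translation.
Translation changes $h$ by a Gaussian constant, which H\"older's inequality
absorbs. At $\ii$, Kahane's inequality compares $h$ with an exactly
scale-invariant field, and the same argument applies with half the variance for
$N_r$.
\end{proof}

\begin{lemma}\label{lem:analytic}
Regard the charges, $s$ and the values of $m$ as independent variables in
\eqref{eq:corr}. Near any point with real weights less than $Q$, $s>0$ and
$\Re m>0$, the function \eqref{eq:corr} extends holomorphically in all of them.
The same holds for $\E\,\Psi_s(0,\cL(0,1))$.
\end{lemma}

\begin{proof}
Perturb the charges by small $\zeta_j\in\C$. Let $A_r,L_r$ be the unperturbed
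arguments of $\Psi_s$ with the sets $B_r(p_j)$ removed, $r\le\frac18$. Let
$X_r=\sum_j\zeta_jh_r(p_j)$, where $h_r(p_j)$ is the average of $h$ over
$\bbH\cap\partial B_r(p_j)$. Outside the removed sets,
$\E[h(z)X_r]=\sum_j\zeta_jG_\bbH(z,p_j)+\epsilon_r$. The constant $\epsilon_r$
is linear in $\zeta$ and bounded in $r$. Put
\[
\mathcal E_r=\exp\big(X_r-\tfrac12\E X_r^2+s\epsilon_r\big),\qquad
f_r=\E[\mathcal E_r\Psi_s(A_r,L_r)].
\]
Then $f_r$ is holomorphic. For real $\zeta$, Girsanov's theorem and
\eqref{eq:Psi} identify $f_r$ with the perturbed correlation function with the
sets $B_r(p_j)$ removed. So $f_r$ has the right limit as $r\to0$. Moreover
$f_r$ is unchanged if $\mathcal E_r$ is replaced by $\mathcal E_{r/2}$, for
real $\zeta$ and hence for all $\zeta$. For $0<q\le1$,
\[
|\Psi_s(A_{r/2},L_{r/2})-\Psi_s(A_r,L_r)|
\le C\,\ell^{-\Re s/b-q}\sum_jZ(B_r(p_j))^q .
\]
For small $q$, Lemma~\ref{lem:ball} bounds the $L^2$ norm of the right side by
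$Cr^\eta$ with $\eta>0$. Also $\|\mathcal E_{r/2}\|_2\le Cr^{-C|\zeta|^2}$.
Hence $\sum|f_{r/2}-f_r|$, taken over dyadic $r$, converges uniformly near the
given point.
\end{proof}

\begin{lemma}\label{lem:gamma}
Under the Seiberg bounds, $H$ and $G$ are continuous in $\gamma$.
\end{lemma}

\begin{proof}
The area of a compact subset of $\bbH$ and the length of a compact interval,
both away from the marked points, are continuous in probability in $\gamma$;
see e.g.\ \cite{JSW}. The bounds in the proof of Lemma~\ref{lem:ball} are
locally uniform in $\gamma$. They show that the remaining mass, near the marked
points, $\infty$ and $\R$, is uniformly small in probability. The negative
moments of $\ell$ give uniform integrability.
\end{proof}

\subsection{Dependence on a boundary cosmological constant}
Let $\Sigma=\{x\in\C:|\Re x|\le b/4\}$. Let $\cO$ be the set of even functions
holomorphic near $\Sigma$. On $\Sigma$ we have
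\begin{equation}\label{eq:sector}
\Re\mu(x)\ge\kappa\cos\tfrac{\pi b^2}2>0,\qquad |\arg\mu(x)|\le\tfrac{\pi b^2}2 .
\end{equation}
A limit $x\to\ii\infty$ is always understood to be uniform in
$|\Re x|\le b/4$.

\begin{lemma}\label{lem:laplace}
Assume the Seiberg bounds. Let $f(x)$ be \eqref{eq:corr} with $m=\mu(x)$ on an
interval $I$, and with $m$ fixed and positive elsewhere. Then $f\in\cO$ and
\begin{equation}\label{eq:limit}
\lim_{x\to\ii\infty}e^{-2\pi\ii sx}f(x)
=\tfrac1b\,\Gamma(\tfrac sb)\,(\tfrac\kappa2)^{-s/b}\,\E\big[\cL(I)^{-s/b}\big]>0 .
\end{equation}
If $s\tan\frac{\pi b^2}2<b$, then $f$ has no zero in $\Sigma$.
\end{lemma}

\begin{proof}
We have $f(x)=g(\mu(x))$, where $g$ is the Laplace transform of a positive
measure. So $f\in\cO$. For \eqref{eq:limit}, use \eqref{eq:Psi} with
$\rho=|\mu(x)|$, the relation $\mu(x)\sim\frac\kappa2e^{-2\pi\ii bx}$, and
dominated convergence. By \eqref{eq:sector}, a dominating function is
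$C\cL(I)^{-s/b}$.

For $p>0$ and $\rho\ge1$, monotonicity and homogeneity of $\Psi_s$ give
$g(\rho p)\ge\rho^{-s/b}g(p)$. Hence $p|g'(p)|\le\frac sb g(p)$. If $\mu=\mu(x)$
with $x\in\Sigma$ and $p=\Re\mu$, then
\[
|g(\mu)-g(p)|\le|\Im\mu|\,|g'(p)|\le\tfrac sb\tan(\tfrac{\pi b^2}2)\,g(p)<g(p).
\qedhere
\]
\end{proof}

\section{Shift equations for $H$ and $G$}\label{s:shift}

In this section $\gamma\ne\sqrt2$. We write $[z]=2\sin\pi bz$ and
$\{z\}=2\cos\pi bz$, so that
\begin{equation}\label{eq:factor}
\mu(y)+\mu(x-a)=\tfrac\kappa2\{x-a\pm y\}.
\end{equation}

\subsection{The BPZ equation}

\begin{theorem}[{\cite[Theorem 1.11]{Ang}}]\label{thm:bpz}
Let $\gamma\neq\sqrt2$. Consider bulk and boundary insertions obeying the
Seiberg bounds, including one at $\infty$ and one of weight $-b$ at $t\in\R$.
Let $m>0$ be constant between consecutive boundary insertions, with values
$\mu(x-\frac b2)$ and $\mu(x)$ on the two sides of $t$. Then the full
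correlation function is smooth in the positions and is annihilated by
\[
\frac1{b^2}\partial_t^2+\sum_p\Big(\frac{\partial_p}{t-p}+\frac{\Delta_{\beta(p)}}{(t-p)^2}\Big).
\]
Here $p$ runs over the other finite marked points and the conjugates of those
in the bulk, and $\beta(p)$ is the weight at $p$.
\end{theorem}

We use two configurations, each with a weight $\beta_3$ at $\infty$. In the
first, weights $\beta_1,\beta_2$ sit at $(p_1,p_2)=(0,1)$. In the second, a
weight $\alpha$ sits at $\ii$, and we set $(p_1,p_2)=(\ii,-\ii)$ and
$\beta_1=\beta_2=\alpha$. In both cases put
\[
\lambda_j=b(Q-\beta_j),\qquad \nu=bs=\tfrac12(1-\lambda_1-\lambda_2-\lambda_3).
\]
Let $U(t)$ be the reduced correlation function and $Y=|t|_+^{-\nu}U$. By
\eqref{eq:pref}, the full one is a constant times
$|t-p_1|^{b\beta_1/2}|t-p_2|^{b\beta_2/2}Y$. Covariance under translations and
dilations replaces $\sum_p(t-p)^{-1}\partial_p$ by
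\[
-\Big(\frac1{t-p_1}+\frac1{t-p_2}\Big)\partial_t
+\frac{\Delta_{\beta_3}-\Delta_{\beta_1}-\Delta_{\beta_2}-\Delta_{-b}}{(t-p_1)(t-p_2)} .
\]
The BPZ equation thus becomes
\begin{equation}\label{eq:ode}
Y''+\Big(\frac{1-\lambda_1}{t-p_1}+\frac{1-\lambda_2}{t-p_2}\Big)Y'
+\frac{\nu(\nu+\lambda_3)}{(t-p_1)(t-p_2)}\,Y=0 .
\end{equation}
For $(p_1,p_2)=(0,1)$ this is the hypergeometric equation with parameters
$(\nu,\nu+\lambda_3;1-\lambda_1)$. Suppose that $\nu$ and all $\lambda_j$ are
positive. Gauss's summation formula, applied to the two Frobenius solutions at
$0$, shows that every solution on $(0,1)$ satisfies
\begin{equation}\label{eq:gauss}
Y(t)=c_0-c_1t^{\lambda_1}+o(t^{\lambda_1})\ \text{ as }t\downarrow0
\quad\Longrightarrow\quad Y(1^-)=P_{12}c_0-N_{12}c_1 .
\end{equation}
Here, for a permutation $(i,j,k)$ of $(1,2,3)$,
\[
P_{ij}=\frac{\Gamma(1-\lambda_i)\Gamma(\lambda_j)}{\Gamma(1-\nu-\lambda_i)\Gamma(\nu+\lambda_j)},
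\qquad
N_{ij}=\frac{\Gamma(1+\lambda_i)\Gamma(\lambda_j)}{\Gamma(1-\nu)\Gamma(1-\nu-\lambda_k)} .
\]
The coefficients $c_0,c_1$ come from the following operator product expansion,
proved in Appendix~\ref{a:ope}. Let
$k(\lambda)=\Gamma(\lambda-b^2)\Gamma(-\lambda)/\Gamma(-b^2)$.

\begin{lemma}\label{lem:ope}
Let $U(t)$ be a reduced correlation function obeying the Seiberg bounds, with
weights $\beta=Q-2a$ at $0$ and $-b$ at $t$, and other marked points in
$\{1,\infty,\ii\}$. Suppose that $\lambda=2ba\in(b^2,1)$. Let $m>0$ equal
$\mu_-$, $\mu(x-\frac b2)$, $\mu(x)$ on $(-1,0)$, $(0,t)$, $(t,1)$, and let it
be independent of $t$ elsewhere. Then, as $t\downarrow0$,
\[
U(t)=U_{\beta-b}-k(\lambda)\big(\mu_-+\mu(x-a)\big)\,U_{\beta+b}\,t^\lambda+o(t^\lambda).
\]
Here $U_{\beta'}$ is obtained by shrinking $(0,t)$ to a single insertion of
weight $\beta'$ at $0$.
\end{lemma}

\subsection{The shift equations for $H$}
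The weights $\beta_1,\beta_2,\beta_3,-b$ obey the Seiberg bounds exactly when
$(a_1,a_2,a_3)$ lies in the simplex
\[
\cT=\big\{a_1,a_2,a_3>0:\ s=\tfrac1{2b}-a_1-a_2-a_3>0\big\}.
\]
On $\cT$, let $F_i$ be $H$ with $\beta_i$ lowered by $b$. If $a_i>\frac b2$,
let $K_i$ be $k(\lambda_i)$ times $H$ with $\beta_i$ raised by $b$. Denote by
$x_{ij}=x_{ji}$ the parameter of the arc between the points $i$ and $j$. Thus
$x_{12}=x_2$, $x_{23}=x_3$ and $x_{13}=x_1$.

\begin{proposition}\label{prop:shiftH}
Let $(i,j,k)$ be a permutation of $(1,2,3)$. On the part of $\cT$ where
$a_i>\frac b2$,
\begin{equation}\tag{$\mathrm E_{ij}$}
F_j\big|_{x_{ij}\to x_{ij}-\frac b2}
=P_{ij}F_i-N_{ij}\big(\mu(x_{ik})+\mu(x_{ij}-a_i)\big)K_i ,
\end{equation}
provided that $x_1,x_2,x_3$ and $x_{ij}-\frac b2$ lie in the strip
$|\Re x|<\frac1{4b}$.
\end{proposition}

\begin{proof}
By symmetry take $(i,j,k)=(1,2,3)$. By analyticity take $x_1,x_2,x_3$ real and
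close to $b/4$, so that all cosmological constants are positive. Use the first
configuration with $t\in(0,1)$ and
$m=\mu(x_1),\mu(x_2-\frac b2),\mu(x_2),\mu(x_3)$ from left to right. By
dominated convergence, $U(1^-)$ is the left side of $(\mathrm E_{12})$. By
Lemma~\ref{lem:ope} and \eqref{eq:gauss}, it is also the right side.
\end{proof}

We will need $(\mathrm E_{12})$ and $(\mathrm E_{21})$ together. For
$\gamma>\sqrt2$, no point of $\cT$ has both $a_1,a_2>\frac b2$. The next lemma
gets around this, since the meaning of $K_1$ will not matter.

\begin{lemma}\label{lem:K1}
Let $(a_1,a_2,a_3)\in\cT$, and let $x_1,x_3$ be real and close to $b/4$. There
is a function $K_1\in\cO$ of $x_2$, with $K_1=O(e^{-2\pi b|\Im x_2|})$ on
$\Sigma$, such that $(\mathrm E_{12})$ holds for $\Re x_2=b/4$.
\end{lemma}

\begin{proof}
Define $K_1$ by solving $(\mathrm E_{13})$:
\[
K_1=\frac{P_{13}F_1-F_3|_{x_1\to x_1-b/2}}{N_{13}\big(\mu(x_2)+\mu(x_1-a_1)\big)} .
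\]
At $x_1=b/4$ we have
$\mu(x_1-a_1)=\kappa\cos\pi(\lambda_1-\frac{b^2}2)>-\kappa\cos\frac{\pi b^2}2$,
because $0<\lambda_1<1$. By \eqref{eq:sector}, the denominator has no zero for
$x_2\in\Sigma$ and $x_1$ near $b/4$. The numerator is bounded, so $K_1$ lies in
$\cO$ and decays as claimed. Insert this expression in $(\mathrm E_{12})$ and
clear the denominator. The result is an identity between real-analytic
functions on $\cT$, by Lemma~\ref{lem:analytic}. It holds for $a_1>\frac b2$,
hence on all of $\cT$.
\end{proof}

\subsection{The shift equation for $G$}

\begin{proposition}\label{prop:shiftG}
Let $a=\frac12(Q-\beta)>\frac b2$, $d=Q-\alpha>0$ and $s=\frac1{2b}-a-d>0$. Let
$G_{\beta'}(x)$ denote $G$ with weights $\alpha,\beta'$. There is a constant
$C$, independent of $x$, such that
\[
G_{\beta-b}(x-\hb)=\frac{\{d\}}{[a]}\,G_{\beta-b}(x)-C\,\{2x-a\}\,G_{\beta+b}(x)
\qquad\text{for }\Re x=\tfrac b4 .
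\]
\end{proposition}

\begin{proof}
Again we may take $x$ real and close to $b/4$. Use the second configuration
with $\beta_3=\beta$, and with $m=\mu(x-\frac b2)$ to the left of $t$ and
$m=\mu(x)$ to the right. With $\lambda=2ba$, equation \eqref{eq:ode} reads
$(1+t^2)Y''+(1+2\nu+\lambda)tY'+\nu(\nu+\lambda)Y=0$. Put $t=-\cot\theta$,
$\tau=\sin^2\frac\theta2$ and $y=(1+t^2)^{\nu/2}Y$, where $0<\theta<\pi$. Then
\[
\tau(1-\tau)y_{\tau\tau}+(1-\tfrac\lambda2)(1-2\tau)y_\tau-\nu(1-\nu-\lambda)y=0 .
\]
This is \eqref{eq:ode} at $(0,1)$ with
$(\lambda_1,\lambda_2,\lambda_3)=(\frac\lambda2,\frac\lambda2,2bd)$. For these
values $P_{12}=\sin\pi(\nu+\frac\lambda2)/\sin\frac{\pi\lambda}2=\{d\}/[a]$.

As $|t|\to\infty$ we have $y=(1+O(t^{-2}))U$. Apply $z\mapsto-1/z$, which moves
$\beta$ to $0$ and $t$ to $\tan\theta$. As $\tau\to1$, dominated convergence
gives $2^{-\alpha^2/2}y\to G_{\beta-b}(x-\frac b2)$. As $\tau\to0$, we have
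$\tan\theta\sim2\sqrt\tau$, and Lemma~\ref{lem:ope} applies with
$\mu_-=\mu(x)$. Now use \eqref{eq:gauss} and \eqref{eq:factor}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{A uniqueness lemma}
Write $x^*=\frac b2-x$. This involution preserves the line $\Re x=b/4$, and
$f(x^*)=f(x-\frac b2)$ for even $f$.

\begin{lemma}\label{lem:unique}
Let $P_1,P_2\in\C$, and let $e_1,e_2$ be nonzero entire functions. Consider the
system
\begin{equation}\label{eq:system}
\begin{aligned}
F_2(x^*)&=P_1F_1(x)-e_1(x)K_1(x),\\
F_1(x^*)&=P_2F_2(x)-e_2(x)K_2(x),
\end{aligned}
\qquad \Re x=\tfrac b4,
\end{equation}
for $F_i,K_i\in\cO$ with $F_i=O(1)$ and $K_i=O(e^{-2\pi b|\Im x|})$ on
$\Sigma$. Assume that there are nonzero $w_1,w_2\in\cO$ with
\begin{equation}\label{eq:weights}
w_1(x)e_2(x^*)=e_1(x)w_2(x^*),\qquad w_i=o(e^{2\pi b|\Im x|})\ \text{ on }\Sigma .
\end{equation}
Let $(F_i,K_i)$ and $(\wt F_i,\wt K_i)$ be two solutions. If $F_1,F_2$ have no
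zeros in $\Sigma$ and the ratios $\wt F_i/F_i$ are bounded there, then these
ratios are constant.
\end{lemma}

\begin{proof}
Suppose that $f_1,f_2\in\cO$ are bounded on $\Sigma$ and that $f_1(x)=f_2(x^*)$
for $\Re x=b/4$. Place translates of $f_1$ and $f_2$ alternately on the strips
$\Sigma+nb/2$, $n\in\mathbb Z$. By evenness they agree on the common edges, and
so they form a bounded entire function. Hence $f_1$ and $f_2$ are constant. We
use this twice.

Let $D_i=F_i\wt K_i-\wt F_iK_i$ and
$W=F_1(x)\wt F_2(x^*)-\wt F_1(x)F_2(x^*)$. The first equation at $x$ gives
$W=-e_1(x)D_1(x)$. The second at $x^*$ gives $W=e_2(x^*)D_2(x^*)$. Therefore
$(w_1D_1)(x)=-(w_2D_2)(x^*)$. Both sides tend to $0$ at infinity, so $D_1=0$
and $W=0$. This says that $(\wt F_1/F_1)(x)=(\wt F_2/F_2)(x^*)$, and the ratios
are constant.
\end{proof}

\subsection{The limit at infinity}
By Lemma~\ref{lem:laplace}, $e^{-2\pi\ii sx_2}H$ converges as
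$x_2\to\ii\infty$ to
\[
M(a_1,a_2,s)=\tfrac1b\,\Gamma(\tfrac sb)\,(\tfrac\kappa2)^{-s/b}\,\E\big[\cL(0,1)^{-s/b}\big].
\]
The length $\cL(0,1)$ does not involve $\beta_3$. So $M$ is defined on all of
$(0,\infty)^3$, and it is real-analytic there by Lemma~\ref{lem:analytic}. It
is symmetric in $a_1,a_2$. By Lemma~\ref{lem:Phi}, the corresponding limit for
$\HPT$ is
\begin{equation}\label{eq:MPT}
\MPT(a_1,a_2,s)=2\pi\,\Theta^{-s/b}\,
\frac{\Gamma_b(s)\Gamma_b(s+2a_1)\Gamma_b(s+2a_2)\Gamma_b(s+2a_1+2a_2)}
{\Gamma_b(Q)\Gamma_b(2a_1)\Gamma_b(2a_2)\Gamma_b(2s+2a_1+2a_2)} .
\end{equation}

\begin{lemma}\label{lem:M}
For $\gamma\ne\sqrt2$ we have $M=\MPT$.
\end{lemma}

\begin{proof}
Divide $(\mathrm E_{31})$ by $e^{2\pi\ii sx_2}$ and let $x_2\to\ii\infty$. The
term with $K_3$ disappears, and
\begin{equation}\label{eq:M1}
\frac{M(a_1+\frac b2,a_2,s)}{M(a_1,a_2,s)}=P_{31}
=\frac{\Gamma(\lambda_1)\Gamma(2\nu+\lambda_1+\lambda_2)}
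{\Gamma(\nu+\lambda_1)\Gamma(\nu+\lambda_1+\lambda_2)} .
\end{equation}
The same limit in $(\mathrm E_{12})$ gives
\[
e^{-\ii\pi\nu}M(a_1,a_2+\hb,s)=P_{12}M(a_1+\hb,a_2,s)
-\tfrac\kappa2e^{\ii\pi\lambda_1}N_{12}\,k(\lambda_1)\,M(a_1-\hb,a_2,s+b).
\]
Taking imaginary parts, we obtain
\begin{equation}\label{eq:M2}
\frac{M(a_1-\frac b2,a_2,s+b)}{M(a_1,a_2+\frac b2,s)}
=\frac{2\Gamma(1-b^2)}{\kappa b^2}\,
\frac{\Gamma(\nu+\lambda_1+\lambda_2)}{\Gamma(\nu)\Gamma(\lambda_1-b^2)\Gamma(\lambda_2)} .
\end{equation}
By analyticity, \eqref{eq:M1} and \eqref{eq:M2} hold whenever the arguments of
$M$ are positive. By \eqref{eq:Gb} they also hold for $\MPT$. Together with the
symmetry in $a_1,a_2$, they show that $f=\log(M/\MPT)$ satisfies
\[
f(a_1,a_2,s+b)=f(a_1+\hb,a_2+\hb,s)=f(a_1,a_2,s).
\]

Let $N$ be the average of $h$ against the arcsine law on $[0,1]$. This interval
has logarithmic capacity $\frac14$, so $\E[Nh(y)]=\E N^2=4\log2$ for all
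$y\in[0,1]$. Hence $L'=e^{-bN}\cL(0,1)$ is independent of $N$, and
\[
\E\big[\cL(0,1)^{-s/b}\big]=e^{2s^2\log2}\,\E\big[(L')^{-s/b}\big].
\]
Moments and $\Gamma$ are log-convex, so $\partial_s^2\log M\ge4\log2$. On the
other hand, \eqref{eq:Gb2} gives $\partial_s^2\log\MPT\to4\log2$ as
$s\to\infty$. Since $\partial_s^2f$ is periodic, it is nonnegative. A periodic
convex function is constant. Finally $sM\to1$ and $s\MPT\to1$ as
$s\downarrow0$, so $f=0$.
\end{proof}

\subsection{Proof of $H=\HPT$}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
First let $\gamma\ne\sqrt2$. Take $(a_1,a_2,a_3)\in\cT$ with $a_2>\frac b2$ and
$s\tan\frac{\pi b^2}2<b$. These points form a nonempty open set. Take $x_1,x_3$
real and close to $b/4$, and write $x=x_2$.

By Proposition~\ref{prop:shiftH}, Lemma~\ref{lem:K1} and \eqref{eq:factor}, the
functions $F_1,F_2$ and constant multiples of $K_1,K_2$ solve
\eqref{eq:system} with
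\[
P_1=P_{12},\qquad P_2=P_{21},\qquad
e_1(x)=\{x-a_1\pm x_1\},\qquad e_2(x)=\{x-a_2\pm x_3\}.
\]
The reflection formula for $\Gamma$ gives
\[
P_1P_2=\frac{\sin\pi(\nu+\lambda_1)\sin\pi(\nu+\lambda_2)}{\sin\pi\lambda_1\sin\pi\lambda_2}
=\frac{\{a_1-a_2\pm a_3\}}{[2a_1][2a_2]} .
\]
By Lemma~\ref{lem:Phi}(i), a second solution is therefore
\[
\wt F_1=\Phi_{a_1+\frac b2,a_2},\qquad \wt F_2=P_1[2a_1]\,\Phi_{a_1,a_2+\frac b2},
\]
with $\wt K_1,\wt K_2$ constant multiples of $\Phi_{a_1-b/2,a_2}$ and
$\Phi_{a_1,a_2-b/2}$. Lemmas~\ref{lem:laplace} and~\ref{lem:Phi}(ii) supply the
remaining growth bounds. They also show that $F_i$ has no zeros in $\Sigma$ and
that $\wt F_i/F_i$ is bounded.

To construct $w_1,w_2$, put $v_{a,y}(x)=S(\frac Q2-a\pm y\pm x)$. By
\eqref{eq:S} and \eqref{eq:Sbound},
\[
v_{a-\frac b2,y}(x)=\{x-a\pm y\}\,v_{a,y}(x^*),\qquad v_{a,y}(x)=O(e^{-4\pi a|\Im x|}).
\]
Moreover $v_{a,y}\in\cO$ if $a<\frac1{2b}$ and $y$ is close to $b/4$. Hence
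\[
w_1=v_{a_1-\frac b2,x_1}\,v_{a_2,x_3},\qquad w_2=v_{a_1,x_1}\,v_{a_2-\frac b2,x_3}
\]
are $O(e^{2\pi(b-2a_1-2a_2)|\Im x|})$ and satisfy \eqref{eq:weights}.

By Lemma~\ref{lem:unique}, the ratio $\HPT/H$ at the weights
$(\beta_1-b,\beta_2,\beta_3)$ does not depend on $x$. Its limit as
$x\to\ii\infty$ is $\MPT/M=1$. Our conditions on the parameters are finitely
many strict inequalities, so $H=\HPT$ on a nonempty open subset of $\R^6$. The
Seiberg domain is convex, and Lemma~\ref{lem:analytic} extends the identity to
the whole stated range.

For $\gamma=\sqrt2$, take the $x_j$ near $0$. Then $\mathcal C$ can be chosen
vertical, and $\HPT$ is continuous in $\gamma$ by dominated convergence.
Lemma~\ref{lem:gamma} gives the identity for these $x_j$, and analyticity gives
it for all $x_j$.
\end{proof}

\subsection{Proof of $G=\GH$}
Here we quote the limit at infinity. For weights $\alpha$ at $\ii$ and $\beta$
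at $\infty$ (equivalently at $0$), with $\beta<Q$ and
$b-\alpha<\frac\beta2<\alpha$, Remy and Zhu \cite[Theorem 1.7]{RZ} proved that
\begin{equation}\label{eq:RZ}
\E\big[\cL(\R)^{-s/b}\big]=2^{s(\alpha-\frac\beta2)}
\Big(\frac{2\pi}{\Gamma(1-b^2)}\Big)^{-s/b}\,\Gamma(1+bs)\,\Gamma_b(s+Q)\,\Xi,
\end{equation}
where
\[
s=\alpha+\frac\beta2-Q,\qquad
\Xi=\frac{\Gamma_b(\alpha-\frac\beta2)\Gamma_b(Q-\frac\beta2)^2}
{\Gamma_b(Q-\beta)\Gamma_b(\alpha)^2\Gamma_b(Q)} .
\]
This range contains the Seiberg domain.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
By \eqref{eq:Gb},
$\frac1b\Gamma(\frac sb)\Gamma(1+bs)\Gamma_b(s+Q)=2\pi b^{(b-1/b)s}\Gamma_b(s)$.
Also $s(\alpha-\frac\beta2)-\frac{\alpha^2}2=\Delta_\beta-2\Delta_\alpha$. So
\eqref{eq:limit} and \eqref{eq:RZ} give
\[
\lim_{x\to\ii\infty}e^{-2\pi\ii sx}G
=2\pi\,2^{\Delta_\beta-2\Delta_\alpha}\,\Theta^{-s/b}\,\Gamma_b(s)\,\Xi .
\]
By Lemma~\ref{lem:J}, $\GH$ has the same limit.

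Now let $\gamma\ne\sqrt2$, and take $a,d,s$ as in
Proposition~\ref{prop:shiftG} with $s\tan\frac{\pi b^2}2<b$. Consider
\eqref{eq:system} with $P_1=P_2=\{d\}/[a]$ and $e_1=e_2=\{2x-a\}$. One solution
has $F_1=F_2=G_{\beta-b}$. By Lemma~\ref{lem:J}, another has
$\wt F_1=\wt F_2=J_s$. The functions
\[
w_1(x)=w_2(x)=S(\hQ-a+\hb\pm2x)=O(e^{2\pi(b-2a)|\Im x|})
\]
lie in $\cO$ and satisfy \eqref{eq:weights}, by \eqref{eq:S}. The other
hypotheses of Lemma~\ref{lem:unique} follow from Lemmas~\ref{lem:laplace}
and~\ref{lem:J}. Thus $\GH/G$ is constant in $x$ at the weights
$(\alpha,\beta-b)$, and the constant is $1$. These weights fill an open set. We
finish with Lemmas~\ref{lem:analytic} and~\ref{lem:gamma} as before.
\end{proof}

\subsection{Proof of $R=\RF$}
We use \cite[Proposition 2.18]{AHS}. Weight $\cM(\beta)$ by $L_2$, and mark a
point of that side chosen uniformly for quantum length. Embed the result in
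$\bbH$ with the two ends at $0,\infty$ and the new point at $1$. Its law is
$\frac{\gamma}{2(Q-\beta)^2}$ times that of $\phi+c$, where $\phi$ has weights
$\beta,\gamma,\beta$ at $0,1,\infty$ and $c$ has law $e^{sc}dc$.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
By analyticity we may take the $x_j$ imaginary. Write $\mu_j=\mu(x_j)$. The
weights $(\beta,\gamma,\beta)$ obey the Seiberg bounds, with
$a_1=a_3=a<\frac b2$, $a_2=\frac Q2-b$ and $s=b-2a$. Integrating over the new
marked point gives
\begin{equation}\label{eq:HR}
(\mu_3-\mu_2)H=2a\big(R(x_1,x_2)-R(x_1,x_3)\big).
\end{equation}

We check that $\HPT$ and $\RF$ satisfy the same relation. Take $\mathcal C$ to
be the line $\Re u=-\frac1{2b}$, and put $z=\frac Q2-x_1+u$. Since
$S(z)S(b-z)=(2\sin\frac{\pi z}b)^{-1}$, the integrand in $\Phi$ is $\varphi E$,
where
\[
\varphi(u)=S(\tfrac1b\pm x_2+u)S(\pm x_3-u),\qquad
E(u)=\frac1{4\sin\frac\pi b(z+a)\sin\frac\pi b(z-a)} .
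\]
The function $E$ is $b$-periodic. The function
$\psi(u)=S(\frac1b\pm x_2+u)S(b\pm x_3-u)$ satisfies
\[
\psi(u+b)-\psi(u)=\big([u\pm x_2]-[u\pm x_3]\big)\varphi(u)
=\tfrac2\kappa(\mu_2-\mu_3)\varphi(u).
\]
Between $\mathcal C$ and $\mathcal C+b$, the only poles of $\psi E$ are at
$z=b+a$ and $z=b-a$. Hence
\[
(\mu_2-\mu_3)\int_{\mathcal C}\varphi E\,\frac{du}\ii
=\frac{\kappa b}{4\sin\frac{2\pi a}b}\sum_{\epsilon\in\{1,-1\}}\epsilon\,
S(\hQ+\epsilon a+x_1\pm x_2)\,S(\hQ-\epsilon a-x_1\pm x_3).
\]
The double sine prefactors of $\HPT$ turn this sum into
$S(\frac Q2+a\pm x_1\pm x_2)-S(\frac Q2+a\pm x_1\pm x_3)$. For the other
prefactors, \eqref{eq:Gb} gives
\[
\Gamma_b(\tfrac1b\pm2a)=-4a\sin(\tfrac{2\pi a}b)\,\Gamma_b(\pm2a),\qquad
\frac{\Gamma_b(\frac1b)^2}{\Gamma_b(Q)\Gamma_b(\frac1b-b)}=\frac{\Theta}{\pi\kappa b}.
\]
Multiplying out yields \eqref{eq:HR} for $\HPT$ and $\RF$. By
Theorem~\ref{thm:H}, the difference $R-\RF$ does not depend on $x_2$.

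Let $x_2\to\ii\infty$. Shifting $c$ shows that $\int(e^{-\mu_2L_2}-1)\,d\cM$ is
a multiple of $\mu_2^{2a/b}$. The remaining part of $R$ is a multiple of
$\int(e^{-A-\mu_1L_1}-1)e^{-\mu_2L_2}\,d\cM$, which tends to $0$ by dominated
convergence. So $R=C\mu_2^{2a/b}+o(1)$. By \eqref{eq:Sasymp} with
$2a<\vartheta<b$, also $\RF=C'\mu_2^{2a/b}+o(1)$. A constant of the form
$(C-C')\mu_2^{2a/b}+o(1)$ is zero.
\end{proof}

\appendix

\section{Special functions}\label{a:special}

\subsection{Double gamma and double sine functions}
For $\Re z>0$,
\[
\log\Gamma_b(z)=\int_0^\infty\frac{dt}t\Big(
\frac{e^{-zt}-e^{-Qt/2}}{(1-e^{-bt})(1-e^{-t/b})}
-\frac{(\frac Q2-z)^2}2e^{-t}+\frac{z-\frac Q2}t\Big).
\]
We recall some standard facts; see \cite{FZZ,Rui}. Both $\Gamma_b$ and $S$ are
meromorphic, with poles at $-nb-n'/b$ for integers $n,n'\ge0$. They satisfy
\begin{gather}
\frac{\Gamma_b(z+b)}{\Gamma_b(z)}=\frac{\sqrt{2\pi}\,b^{bz-1/2}}{\Gamma(bz)},\qquad
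\frac{\Gamma_b(z+\frac1b)}{\Gamma_b(z)}=\frac{\sqrt{2\pi}\,b^{1/2-z/b}}{\Gamma(z/b)},
\label{eq:Gb}\\
\frac{S(z+b)}{S(z)}=[z],\qquad
\frac{S(\frac Q2+z+\frac b2)}{S(\frac Q2+z-\frac b2)}=\{z\},\qquad
\frac{S(z+\frac1b)}{S(z)}=2\sin\frac{\pi z}b .\label{eq:S}
\end{gather}
In particular $2\pi z\Gamma_b(z)\to\Gamma_b(Q)$ and $2\pi zS(z)\to1$ as
$z\to0$. Differentiating the integral twice and comparing with Frullani's
integral gives
\begin{equation}\label{eq:Gb2}
(\log\Gamma_b)''(z)=-\log z+O(1/z),\qquad z\to+\infty .
\end{equation}
Let $\vartheta<b$ and $\epsilon=\operatorname{sign}\Im z$. There is a real
constant $c_b$ such that, as $|\Im z|\to\infty$ with $\Re z$ bounded,
\begin{equation}\label{eq:Sasymp}
S(\hQ+z)=e^{-\epsilon\ii\pi(z^2/2+c_b)}\big(1+O(e^{-2\pi\vartheta|\Im z|})\big).
\end{equation}
Thus, for $\Re z$ bounded and away from the poles, locally uniformly in $b$,
\begin{equation}\label{eq:Sbound}
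|S(\hQ+z)|\le Ce^{\pi\Re z\,|\Im z|}.
\end{equation}
Also $S(\frac Q2+v\pm x)\sim e^{-2\pi\ii vx}$ as $x\to\ii\infty$, for fixed
$v$.

\subsection{The Ponsot--Teschner integral}

\begin{lemma}\label{lem:Phi}
\textup{(i)} As identities of meromorphic functions,
\begin{align*}
[2a_1]\,\Phi_{a_1,a_2+\frac b2}(x-\hb)
&=\Phi_{a_1+\frac b2,a_2}(x)-\{x-a_1\pm x_1\}\,\Phi_{a_1-\frac b2,a_2}(x),\\
[2a_2]\,\Phi_{a_1+\frac b2,a_2}(x-\hb)
&=\{a_1-a_2\pm a_3\}\,\Phi_{a_1,a_2+\frac b2}(x)-\{x-a_2\pm x_3\}\,\Phi_{a_1,a_2-\frac b2}(x).
\end{align*}
\textup{(ii)} Let $a_1>-\frac b2$, $a_2>0$, $0<a_3<\frac1{2b}$ and
$|a_1|+a_2+a_3<\frac Q2$. Let $x_1,x_3$ be real and close to $b/4$. Then
$\Phi_{a_1,a_2}\in\cO$ and, with $s=\frac Q2-a_1-a_2-a_3$,
\[
\lim_{x\to\ii\infty}e^{-2\pi\ii sx}\Phi_{a_1,a_2}(x)
=S(2a_3)\,S(\hQ\pm a_1-a_2-a_3)\,S(\hQ-a_3-x_1\pm x_3).
\]
Consequently, if $a_1>0$, then $e^{-2\pi\ii sx_2}\HPT$ tends to
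\eqref{eq:MPT}.
\end{lemma}

\begin{proof}
(i) We may take generic parameters. Put $w=u+a_2-x_1+\frac b2$. Both identities
rest on the addition formula
\begin{equation}\label{eq:trig}
[2a]\{X-Y\}=[X+a]\{Y-a\}-[X-a]\{Y+a\}.
\end{equation}
For the first, let
\[
\Omega=S(\hQ+a_1-\hb-x_1\pm x)\,S(\hQ+a_2+u\pm x)\,S(\pm a_1-w)\,T(u).
\]
Put $y=x-x_1$ and $\delta=\{x-a_1+x_1\}$. By \eqref{eq:S}, the three functions
$\Phi$, in the order written, are the integrals of $\Omega$ times
\[
\delta\{w-y\},\qquad -\delta\{y+a_1\}[w-a_1],\qquad -[w+a_1].
\]
A contour separating the poles of $\Omega$ serves for all three. The identity
is now \eqref{eq:trig} with $(a,X,Y)=(a_1,w,y)$.

For the second, let
\[
\Omega'=S(\hQ+a_1-x_1\pm x)\,S(\hQ+a_2-\hb+u\pm x)\,S(\pm a_1-w)\,T(u).
\]
The three functions $\Phi$ are the integrals of $\Omega'$ times
\[
g_1=-\{a_1-x_1+\hb-x\}\{u+a_2-x\}[w-a_1],\qquad g_2=\{u+a_2\pm x\},\qquad g_3=[w\pm a_1].
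\]
As a function of $u$, $\Omega'$ is a multiple of
$\prod_{j=1}^4S(\xi_j+u)S(\eta_j-u)$ with $\sum_j(\xi_j+\eta_j)=2/b$. Let
$\psi=\Omega'\prod_j[\eta_j-u]$, which is $\Omega'$ with each $\eta_j$ raised
by $b$. Then $\psi(u+b)=\Omega'(u)\prod_j[\xi_j+u]$. If $\mathcal C$ separates
the poles of $\Omega'$, then both $\mathcal C$ and $\mathcal C+b$ separate
those of $\psi$. Also $\psi=O(e^{-2\pi|\Im u|/b})$ by \eqref{eq:Sbound}. Hence
$\int_{\mathcal C}\Omega'g\,du=0$ for
\[
g=\prod_j[\xi_j+u]-\prod_j[\eta_j-u]=\{w-a_2\pm a_3\}\,g_2-[u\pm x_3]\,g_3 .
\]
Substitute
\begin{align*}
\{w-a_2\pm a_3\}&=\{a_1-a_2\pm a_3\}-[w-a_1][w+a_1-2a_2],\\
[u\pm x_3]&=\{x-a_2\pm x_3\}-\{u+x-a_2\}\{u+a_2-x\},
\end{align*}
and apply \eqref{eq:trig} with $(a,X,Y)=(a_2,\,w+a_1-a_2,\,u+x)$. This gives
\[
g=\{a_1-a_2\pm a_3\}\,g_2-\{x-a_2\pm x_3\}\,g_3-[2a_2]\,g_1,
\]
which proves the second identity.

(ii) Let $x\in\Sigma$ and $u_0=-\frac Q2+a_3+x_1$. The hypotheses give
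\[
-\hQ-a_2+\tfrac b4<u_0<\min(x_1-|a_1|-a_2,\,-x_3).
\]
So $u_0$ is the rightmost pole to the left of $\mathcal C$, it is simple, and
$\mathcal C$ can be a vertical line independent of $x$. The prefactor
$S(\frac Q2+a_1-x_1\pm x)$ has no pole in $\Sigma$. Thus $\Phi\in\cO$.

Move the contour to $\Re u=u_0-\epsilon$, with $\epsilon>0$ small. The pole
contributes the claimed limit multiplied by
\[
S(\hQ+a_1-x_1\pm x)\,S(\hQ+a_2+u_0\pm x)\sim e^{2\pi\ii sx}.
\]
On the new line put $\rho=a_2+\Re u$, so that $\rho>-\frac Q2$. For $\Im x>0$,
\eqref{eq:Sbound} bounds the integrand by
\[
C\exp\Big(2\pi\rho\,\Im x-2\pi\big(Q+\rho-\max(|\rho|,\tfrac b4)\big)|\Im u|\Big).
\]
This is integrable in $u$. With the prefactor, the remaining integral is
$O(e^{-2\pi(s+\epsilon)\Im x})$.

For the last assertion, the factor $S(\frac Q2-a_3-x_1\pm x_3)$ cancels
$S(\frac Q2+a_3+x_1\pm x_3)$. Writing the other double sines in terms of
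$\Gamma_b$ gives \eqref{eq:MPT}.
\end{proof}

\subsection{Hosomichi's integral}

\begin{lemma}\label{lem:J}
Let $d=Q-\alpha>0$, $s>0$ and $s+d<\frac Q2$. Then $J_s$ is even and
holomorphic for $|\Re x|<\frac Q4$, and
$e^{-2\pi\ii sx}J_s(x)\to S(s)S(d)S(s+d)$ as $x\to\ii\infty$. If moreover
$a=\frac1{2b}-s-d>\frac b2$, then for $\Re x=\frac b4$,
\[
[2a]\,J_s(x-\hb)=\{a\}\{d\}\,J_s(x)-\{2x-a\}\,J_{s+b}(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Sbound}, $\omega_s(u)=O(e^{-\pi Q|\Im u|})$ in vertical strips.
This gives the first claim. Moving the contour past the simple pole $u=-s/2$
gives the limit.

For $\epsilon\in\{1,-1\}$ we have
\[
\omega_{s+b}(u+\epsilon\hb)=[\tfrac s2+\epsilon u][\tfrac s2+d+\epsilon u]\,\omega_s(u)
=\big(\{d\}-[a-2\epsilon u]\big)\omega_s(u).
\]
Since $\omega_{s+b}$ has no pole with $|\Re u|\le\frac b2$, shifting the
contour gives
\[
e^{2\pi\ii b\epsilon x}J_{s+b}(x)
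=\int_{\ii\R}e^{-4\pi\ii xu}\big(\{d\}-[a-2\epsilon u]\big)\omega_s(u)\,\frac{du}\ii .
\]
Multiply by $e^{-\ii\pi b\epsilon a}$, sum over $\epsilon$, and use
$\sum_\epsilon e^{-\ii\pi b\epsilon a}[a-2\epsilon u]=[2a]\,e^{2\pi\ii bu}$.
\end{proof}

\section{Operator product expansion}\label{a:ope}

\begin{proof}[Proof of Lemma~\ref{lem:ope}]
Let $t<\frac18$. Let $\cA,\cL,\ell,Z$ refer to the field with the single weight
$\beta-b$ at $0$. Write $m_t$ for $m$, and $m_0$ for its limit as $t\to0$. With
$\rho_t(z)=|1-t/z|^{b^2}$ we have
\[
U(t)=\E\,\Psi_s(A_t,L_t),\qquad A_t=\int\rho_t^2\,d\cA,\qquad L_t=\int\rho_tm_t\,d\cL .
\]
Replace $\rho_t$ by $1$ outside $B_{1/2}$. This changes $A_t$ and $L_t$ by
factors $1+O(t)$. By monotonicity and \eqref{eq:Psi}, it changes $U(t)$ by
$O(t)=o(t^\lambda)$. Note that $L_t,L_0\ge\ell/C$.

\emph{Step 1: linearization.} We claim that
\begin{equation}\label{eq:lin}
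U(t)=U_{\beta-b}-\E\big[\Psi_{s+b}(A_0,L_0)(L_t-L_0)\big]+o(t^\lambda).
\end{equation}
For the weight $\beta-b$, the exponent in Lemma~\ref{lem:ball} is
$q(\lambda+b^2-qb^2)$. At $q=1$ it equals $\lambda$ and has derivative
$\lambda-b^2>0$. Fix $q>1$ so close to $1$ that $qb^2<\lambda$ and this
exponent lies in $(\lambda,1)$. Fix $\xi$ strictly between $\lambda$ and the
exponent. Put $\E'[\,\cdot\,]=\E[\ell^{-s/b-q}\,\cdot\,]$. For dyadic
$r\le\frac12$ put $D_r=B_r\setminus B_{r/2}$ and $Z_r=Z(D_r)$.
Lemma~\ref{lem:ball} and H\"older's inequality give $\E'Z_r^q\le Cr^\xi$.

If $r\ge4t$, then on $D_r$ we have $\frac12\le\rho_t\le2$,
$|\rho_t-1|\le Ct/r$ and $m_t=m_0$. If $r<4t$, then
$1+\rho_t\le C(t/r)^{b^2}$ on $D_r$. Let $X=e^{2bc}\cA(D_r)$ and
$X'=e^{2bc}\int_{D_r}\rho_t^2\,d\cA$. In the first case
$|e^{-X'}-e^{-X}|\le C\frac trXe^{-X/4}$. In the second,
$|e^{-X'}-e^{-X}|\le(X+X')^{q/2}$. So in both,
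\[
|e^{-X'}-e^{-X}|\le C\min\big(\tfrac tr,(\tfrac tr)^{qb^2}\big)\,e^{qbc}Z_r^q .
\]
Sum over $r$ and integrate over $c$. Since $qb^2<\xi<1$,
\[
\E|\Psi_s(A_t,L_t)-\Psi_s(A_0,L_t)|
\le C\sum_r\min\big(\tfrac tr,(\tfrac tr)^{qb^2}\big)r^\xi\le Ct^\xi .
\]
Next use $|e^{-X'}-e^{-X}+e^{-X}(X'-X)|\le|X'-X|^qe^{-\min(X,X')}$ with
$X=e^{bc}L_0$ and $X'=e^{bc}L_t$. By Minkowski's inequality, the expected error
in linearizing $\Psi_s(A_0,\cdot)$ is at most
\[
C\,\E'|L_t-L_0|^q
\le C\Big(\sum_r\min\big(\tfrac tr,(\tfrac tr)^{b^2}\big)r^{\xi/q}\Big)^q\le Ct^\xi .
\]
As $\xi>\lambda$, this proves \eqref{eq:lin}.

\emph{Step 2: the linear term.} By Girsanov's theorem, the expectation in
\eqref{eq:lin} equals
\begin{equation}\label{eq:main}
\int_{-1/2}^{1/2}(\rho_tm_t-m_0)(y)\,n(y)\,V(y)\,dy .
\end{equation}
Here $n(y)\,dy=\E\cL(dy)$, and $V(y)$ is $U_{\beta-b}$ with an extra insertion
of weight $2b$ at $y$. Since $G_\bbH(0,p)=0$ for $|p|\ge1$, the function
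$|y|^{1-\lambda}n(y)$ is bounded and tends to $1$ at $0$. Since
$G_\bbH\ge-\log4$, the variable inside the expectation $V(y)$ is at most
$C\ell^{-s/b-1}$. In particular $V$ is bounded.

We check that $V(y)\to U_{\beta+b}$ as $y\to0$. Outside $B_{2|y|}$ we have
$G_\bbH(\cdot,y)\le G_\bbH(\cdot,0)+\log4$. As $\beta+b<Q$, the area and length
of that region converge by dominated convergence. Inside $B_{2|y|}$, scaling as
in \eqref{eq:scaling} bounds $Z$ in law by
$C|y|^{b(Q-\beta-b)}e^{bN_{2|y|}}$ times a fixed finite variable. This tends to
$0$ in probability, and the claim follows.

Substitute $y=tv$ in \eqref{eq:main}. After division by $t^\lambda$, the
integrand is $O(|v|^{\lambda-b^2-1})$ near $0$ and $O(|v|^{\lambda-2})$ near
infinity. By dominated convergence, \eqref{eq:main} equals
$t^\lambda(I\,U_{\beta+b}+o(1))$, where
\begin{align*}
I={}&\mu_-\int_0^\infty\big((1+\tfrac1v)^{b^2}-1\big)v^{\lambda-1}dv
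+\mu(x-\hb)\int_0^1(\tfrac1v-1)^{b^2}v^{\lambda-1}dv\\
&+\mu(x)\int_0^\infty\big(\mathbf 1_{v>1}(1-\tfrac1v)^{b^2}-1\big)v^{\lambda-1}dv .
\end{align*}
With $\mathrm B(p,p')=\Gamma(p)\Gamma(p')/\Gamma(p+p')$, the three integrals
are $\mathrm B(\lambda-b^2,-\lambda)=k(\lambda)$,
$\mathrm B(\lambda-b^2,1+b^2)$ and $\mathrm B(1+b^2,-\lambda)$. By the
reflection formula,
\[
I=k(\lambda)\Big(\mu_-+\frac{\mu(x-\frac b2)\sin\pi\lambda-\mu(x)\sin\pi(\lambda-b^2)}{\sin\pi b^2}\Big)
=k(\lambda)\big(\mu_-+\mu(x-a)\big).\qedhere
\]
\end{proof}

\end{document}
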